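\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\MF}{\mathcal{M}_F}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\Cf}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{On the Rigidity of Dean-Kawasaki Dynamics:\\ a Proof by Second and Third Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Konarovskyi, Lehmann and von Renesse proved that the only solutions to the Dean-Kawasaki equation with a smooth potential are empirical measures of finite Langevin systems. We give a short, self-contained proof. It\^o's product rule for two and three Fourier modes of high frequency shows that every solution consists of atoms of one prescribed mass. Uniqueness then reduces to a linear equation in finite dimensions. Neither a change of measure, nor Laplace duality, nor an It\^o formula for general functionals of measures is needed.

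\smallskip\noindent
\textbf{Keywords} Dean-Kawasaki equation $\cdot$ Langevin dynamics $\cdot$ martingale problem $\cdot$ Wiener's lemma

\smallskip\noindent
\textbf{Mathematics Subject Classification} 60H15 $\cdot$ 60G57 $\cdot$ 60K35 $\cdot$ 82C31
\end{abstract}

\section{Introduction and main result}

The Dean-Kawasaki equation
\begin{equation}\label{eq:DK}
d\mu_t=\frac{\alpha}{2}\Delta\mu_t\,dt+\nabla\cdot\left(\mu_t\nabla\frac{\delta F(\mu_t)}{\delta\mu_t}\right)dt+\nabla\cdot\left(\sqrt{\mu_t}\,dW_t\right)
\end{equation}
was proposed in~\cite{Dean,Kawasaki} as a model for the fluctuating density of interacting Brownian particles. Its data are a real parameter $\alpha$, a potential $F$ on the space $\MF$ of finite measures on $\R^d$, and a vector-valued space-time white noise $dW$. Konarovskyi, Lehmann and von Renesse~\cite{KLR} classified its solutions for smooth $F$. The purpose of this note is to prove their theorem by more elementary means.

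To state it, we write $\langle\varphi,\mu\rangle:=\int\varphi\,d\mu$ and denote the force field by
$$
H(\mu,x):=-\nabla\frac{\delta F(\mu)}{\delta\mu}(x).
$$
The class $\Cf^{2,2}_b(\MF)$ of admissible potentials is that of~\cite{KLR} and is recalled in Section~\ref{sec:prelim}.

\begin{definition}\label{def:sol}
A \emph{solution} to~\eqref{eq:DK} is a continuous $\MF$-valued process $\mu_t$, $t\ge0$, such that for every $\varphi\in\Cf_b^2(\R^d)$
$$
M_\varphi(t):=\langle\varphi,\mu_t\rangle-\langle\varphi,\mu_0\rangle-\int_0^t\Big\langle\frac\alpha2\Delta\varphi+H(\mu_s,\cdot)\cdot\nabla\varphi,\mu_s\Big\rangle ds
$$
is a martingale in the filtration generated by $\mu$, and $[M_\varphi]_t=\int_0^t\langle|\nabla\varphi|^2,\mu_s\rangle ds$.
\end{definition}

The sign of $H$ is the one that agrees with~\eqref{eq:DK} and with~\eqref{eq:SDE} below. The definition in the arXiv version of~\cite{KLR} is printed with the opposite sign, which amounts to replacing $F$ by $-F$.

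\begin{theorem}[Konarovskyi, Lehmann, von Renesse]\label{thm:main}
Let $F\in\Cf_b^{2,2}(\MF)$ and let $\nu\in\MF$ have total mass $b>0$. A solution to~\eqref{eq:DK} with $\mu_0=\nu$ exists if and only if
$$
n:=\alpha b\in\N\qquad\text{and}\qquad\nu=\frac bn\sum_{j=1}^n\delta_{x_0^j}\quad\text{for some }x_0^1,\dots,x_0^n\in\R^d.
$$
In this case the solution is unique in law. On a possibly enlarged probability space it has the form $\mu_t=\frac bn\sum_{j=1}^n\delta_{X^j(t)}$, $t\geq0$, where $X=(X^1,\dots,X^n)$ is the unique solution to
\begin{equation}\label{eq:SDE}
dX^j(t)=-\nabla\frac{\delta F(\mu_t)}{\delta\mu_t}(X^j(t))\,dt+\sqrt{\frac nb}\,dw^j(t),\qquad X^j(0)=x_0^j,
\end{equation}
and $w^1,\dots,w^n$ are independent standard Wiener processes in $\R^d$.
\end{theorem}

The enlargement only serves to label the particles. It cannot be avoided when two of them start from the same point, since then the path of $\mu$ does not tell which is which.

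The proof in~\cite{KLR} approximates $F$ by Bernstein polynomials on $\MF$, deduces an It\^o formula for $F(\mu_t)$, and removes the drift by a Girsanov transform. It then invokes the case $F=0$ from~\cite{KLR0}, which rests on Laplace duality with a viscous Hamilton-Jacobi equation and on an analysis of generating functions. The extensions to infinite mass~\cite{KM} and to kinetic models~\cite{MRZ} build on this method. For $\alpha=0$, non-existence was shown by a separate argument in~\cite{DSK}.

Our proof uses none of these steps. At frequency $k$, the Laplacian and the quadratic variation of the noise both have order $|k|^2$, while a bounded force has order $|k|$. So the force need not be removed, because it disappears as $|k|\to\infty$. Balancing the two leading terms in the second and third moments gives
\begin{equation}\label{eq:key}
\E\int_0^T\!\!\int_{\R^d}\big(1-\alpha\mu_t(\{x\})\big)^2\mu_t(dx)\,dt=0,
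\end{equation}
which says that $\mu_t$ is made of atoms of mass $1/\alpha$. This does not conflict with the non-trivial solutions of~\cite{KR}, whose singular drift is itself of second order.

We have not found this argument in the literature, but its ingredients are classical. Detecting atoms by averaging Fourier transforms is the idea of Wiener's lemma~\cite{Katznelson}. Moments concentrated on the diagonal are used to prove atomicity of Fleming-Viot processes in~\cite[Section~10.4]{EK}. The existence part is Dean's computation~\cite{Dean}, see also~\cite{KLR0}. The uniqueness part combines Newton's identities and Duhamel's formula with the Stroock-Varadhan induction over finite-dimensional distributions~\cite[Theorem~4.4.2]{EK}. What we need from these sources is proved below.

\medskip
\textit{Contents of the paper.} Section~\ref{sec:prelim} fixes the notation. Identity~\eqref{eq:key} is proved in Section~\ref{sec:atoms}, and the law of the atoms is identified in Section~\ref{sec:proof}. The appendix contains the routine check that the drift in~\eqref{eq:SDE} is Lipschitz.

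\section{Preliminaries}\label{sec:prelim}

The space $\MF$ carries the weak topology. A continuous function $F:\MF\to\R$ belongs to $\Cf_b^{2,2}(\MF)$ if the right derivatives
$$
F'(\mu;x):=\frac{\delta F(\mu)}{\delta\mu}(x):=\partial_\eps F(\mu+\eps\delta_x)\big|_{\eps=0},\qquad
F''(\mu;x,y):=\partial_\eps F'(\mu+\eps\delta_y;x)\big|_{\eps=0}
$$
exist, and if $F$, $F'$, $F''$ and their spatial derivatives up to order two are jointly continuous, and bounded when $\mu(\R^d)$ ranges over a bounded set.

Let $\mu$ be a solution starting from $\nu$. For $\varphi=1$ the martingale $M_\varphi$ has zero quadratic variation. Hence $\mu_t(\R^d)=b$ for all $t$, and $H(\mu_t,x)$ is bounded by a deterministic constant. We allow complex test functions and extend brackets and dot products bilinearly. By polarisation,
\begin{equation}\label{eq:bracket}
d[M_\varphi,M_\psi]_t=\langle\nabla\varphi\cdot\nabla\psi,\mu_t\rangle\,dt.
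\end{equation}
We say that a process $Y$ has \emph{drift} $V$ if $Y(t)-\int_0^tV(s)\,ds$ is a martingale. All stochastic integrals below have bounded integrands and are true martingales. In any dimension we write $e_k(x):=e^{\ii k\cdot x}$.

For $\alpha>0$, $n\in\N$ and $x=(x^1,\dots,x^n)\in\R^{nd}$, put
$$
\pi(x):=\frac1\alpha\sum_{j=1}^n\delta_{x^j},\qquad \En:=\pi(\R^{nd}),\qquad\Lambda(\pi(x)):=\frac1{n!}\sum_{\sigma}\delta_{\sigma x},
$$
where $\sigma$ runs over the permutations of the $n$ components. Thus, for $\eta\in\En$, the probability measure $\Lambda(\eta)$ on $\R^{nd}$ is the law of a uniformly random labelling of the particles of $\eta$.

\begin{lemma}\label{lem:closed}
The set $\En$ is closed in $\MF$, and $\Lambda$ is weakly continuous on $\En$.
\end{lemma}

\begin{proof}
Let $\pi(x_m)\to\eta$. By tightness, there is a ball outside which every $\pi(x_m)$ has mass less than $1/\alpha$, and hence no particle. So every subsequence of $(x_m)$ has a further subsequence converging to some $x$. Then $\eta=\pi(x)$, and $\Lambda(\pi(x_m))\to\Lambda(\eta)$ along that subsequence.
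\end{proof}

\section{Quantisation of mass for the Dean-Kawasaki equation}\label{sec:atoms}

\begin{theorem}[Quantisation of mass]\label{thm:atoms}
Let $\mu$ be a solution to~\eqref{eq:DK} with total mass $b>0$. Then $n:=\alpha b\in\N$ and, almost surely, $\mu_t\in\En$ for all $t\ge0$.
\end{theorem}

\begin{proof}
The Fourier modes $Z_k(t):=\langle e_k,\mu_t\rangle$, $k\in\R^d$, satisfy $|Z_k|\le Z_0=b$ and $Z_{-k}=\overline{Z_k}$. Since the force is bounded, Definition~\ref{def:sol} and~\eqref{eq:bracket} give
\begin{equation}\label{eq:modes}
dZ_k=\Big(-\frac\alpha2|k|^2Z_k+O(|k|)\Big)dt+dM_{e_k},\qquad d[Z_k,Z_l]=-(k\cdot l)\,Z_{k+l}\,dt.
\end{equation}
Here and below the error terms are uniform in $t$ and $\omega$. Fix $T>0$ and define the average
$$
\A[V]:=\frac1T\,\E\int_0^TV(t)\,dt.
$$
We will twice use the following observation. If uniformly bounded processes $Y_R$, $R\geq1$, have drifts $R^2V_R+O(R)$, then $\A[V_R]\to0$ as $R\to\infty$. Indeed, $R^2\A[V_R]+O(R)$ equals $\E[Y_R(T)-Y_R(0)]/T$, which is bounded.

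\smallskip
\emph{Step 1: two modes.} Let $k\ne0$. By~\eqref{eq:modes} and the product rule, $|Z_{Rk}|^2=Z_{Rk}Z_{-Rk}$ has drift
$$
R^2|k|^2\big(b-\alpha|Z_{Rk}|^2\big)+O(R).
$$
Therefore
\begin{equation}\label{eq:two}
\alpha\,\A\big[|Z_{Rk}|^2\big]\to b,\qquad R\to\infty.
\end{equation}
In particular, $\alpha>0$.

\smallskip
\emph{Step 2: three modes.} Let $k,l,m$ be non-zero vectors with $k+l+m=0$. Then
$$
q:=\tfrac12\big(|k|^2+|l|^2+|m|^2\big)=-(k\cdot l+k\cdot m+l\cdot m)>0.
$$
By~\eqref{eq:modes}, the product $Z_{Rk}Z_{Rl}Z_{Rm}$ has drift
$$
-R^2\Big(\alpha q\,Z_{Rk}Z_{Rl}Z_{Rm}+(k\cdot l)|Z_{Rm}|^2+(k\cdot m)|Z_{Rl}|^2+(l\cdot m)|Z_{Rk}|^2\Big)+O(R).
$$
The average of the expression in brackets tends to zero. By~\eqref{eq:two}, its last three terms contribute $-qb/\alpha$ in the limit. Hence
\begin{equation}\label{eq:three}
\alpha^2\A\big[Z_{Rk}Z_{Rl}Z_{Rm}\big]\to b,\qquad R\to\infty.
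\end{equation}

\smallskip
\emph{Step 3: a vanishing square.} Let $\gamma$ be the standard Gaussian measure on $\R^d$ and
$$
a_R(t,x):=\int e^{-R^2|x-y|^2/2}\mu_t(dy)=\int Z_{Rk}(t)\,e_{-Rk}(x)\,\gamma(dk).
$$
Expanding the square by means of the second expression, we get
$$
\big\langle(1-\alpha a_R(t,\cdot))^2,\mu_t\big\rangle=\iint\Big(b-2\alpha|Z_{Rk}|^2+\alpha^2Z_{Rk}Z_{Rl}Z_{-R(k+l)}\Big)(t)\,\gamma(dk)\gamma(dl).
$$
Apply $\A$ and let $R\to\infty$, using bounded convergence on both sides. The vectors $k$, $l$, $k+l$ are non-zero for almost all $(k,l)$, so by~\eqref{eq:two} and~\eqref{eq:three} the right-hand side tends to $b-2b+b=0$. On the left, $0\le a_R\le b$ and $a_R(t,x)\to\mu_t(\{x\})$. This proves~\eqref{eq:key} for every $T$.

Consequently, almost surely and for almost every $t$, the measure $\mu_t$ is carried by its atoms of mass $1/\alpha$. Their number must be $\alpha b$, so $n=\alpha b\in\N$ and $\mu_t\in\En$. Since the paths are continuous and $\En$ is closed, $\mu_t\in\En$ for all $t\geq0$.
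\end{proof}

\section{The Fokker-Planck equation and proof of the main result}\label{sec:proof}

From now on $n=\alpha b\in\N$. System~\eqref{eq:SDE} reads $dX=B(X)\,dt+\sqrt\alpha\,dw$ in $\R^{nd}$. Its drift and generator are
$$
B(x):=\big(H(\pi(x),x^1),\dots,H(\pi(x),x^n)\big),\qquad L:=\frac\alpha2\Delta+B\cdot\nabla.
$$
The field $B$ is bounded, and $L$ commutes with permutations of the particles. Differentiating the functions $u_\varphi(x):=\langle\varphi,\pi(x)\rangle=\frac1\alpha\sum_j\varphi(x^j)$ gives
\begin{equation}\label{eq:linear}
\begin{split}
Lu_\varphi(x)&=\Big\langle\frac\alpha2\Delta\varphi+H(\pi(x),\cdot)\cdot\nabla\varphi,\pi(x)\Big\rangle,\\
\alpha\nabla u_\varphi(x)\cdot\nabla u_\psi(x)&=\langle\nabla\varphi\cdot\nabla\psi,\pi(x)\rangle.
\end{split}
\end{equation}
The right-hand sides are exactly the drift and the bracket in Definition~\ref{def:sol}. This lets us work with $L$ without following individual particles through collisions.

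\begin{lemma}\label{lem:lift}
For every solution $\mu$ of mass $b$ and every $K\in\R^{nd}$, the process $\langle e_K,\Lambda(\mu_t)\rangle$ has drift $\langle Le_K,\Lambda(\mu_t)\rangle$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:atoms}, a symmetric function $u$ on $\R^{nd}$ can be evaluated at $\mu_t$: it takes the same value $u(\mu_t):=\langle u,\Lambda(\mu_t)\rangle$ at all labellings. Let $u=P(u_{\varphi_1},\dots,u_{\varphi_r})$ for a polynomial $P$. By It\^o's formula, \eqref{eq:bracket} and~\eqref{eq:linear}, the drift of $u(\mu_t)$ is the value at $\mu_t$ of
$$
\sum_j\partial_jP\,Lu_{\varphi_j}+\frac\alpha2\sum_{j,l}\partial_j\partial_lP\;\nabla u_{\varphi_j}\cdot\nabla u_{\varphi_l}=Lu.
$$
Since $L$ commutes with symmetrisation, it remains to see that the symmetrisation of $e_K$ is such a polynomial. For $k_1,\dots,k_p\in\R^d$ put
$$
S(k_1,\dots,k_p)(x):=\sum_{j_1,\dots,j_p\text{ distinct}}e_{k_1}(x^{j_1})\cdots e_{k_p}(x^{j_p}).
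$$
Then $S(k)=\alpha u_{e_k}$ and
$$
S(k_1,\dots,k_p,k)=S(k_1,\dots,k_p)\,S(k)-\sum_{j=1}^pS(k_1,\dots,k_j+k,\dots,k_p).
$$
By induction on $p$, each $S(k_1,\dots,k_p)$ is a polynomial in finitely many $u_{e_k}$. For $K=(k_1,\dots,k_n)$, the symmetrisation of $e_K$ is $S(k_1,\dots,k_n)/n!$.
\end{proof}

The next lemma is the standard uniqueness statement for the Fokker-Planck equation with bounded drift. We denote the total variation norm by $\|\cdot\|$.

\begin{lemma}\label{lem:FP}
Let $D_t$, $t\ge0$, be a weakly continuous family of signed measures on $\R^{nd}$ with $\sup_t\|D_t\|<\infty$. If $\langle e_K,D_t\rangle=\int_0^t\langle Le_K,D_r\rangle\,dr$ for all $K$ and $t$, then $D_t=0$ for all $t$.
\end{lemma}

\begin{proof}
Since $Le_K=-\frac\alpha2|K|^2e_K+\ii(K\cdot B)e_K$, variation of constants gives
$$
\langle e_K,D_t\rangle=\int_0^te^{-\alpha|K|^2(t-r)/2}\,\big\langle\ii(K\cdot B)e_K,D_r\big\rangle\,dr.
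$$
Let $p_r$ be the centred Gaussian density on $\R^{nd}$ with covariance $\alpha rI$, so that $\|\nabla p_r\|_{L^1}=cr^{-1/2}$. The right-hand side is the Fourier transform of the integrable function
$$
y\mapsto-\int_0^t\!\!\int B(x)\cdot\nabla p_{t-r}(y-x)\,D_r(dx)\,dr,
$$
which is therefore the density of $D_t$. Hence $\|D_t\|\le C\int_0^t(t-r)^{-1/2}\|D_r\|\,dr$. For $\lambda>0$, the finite number $N_\lambda:=\sup_te^{-\lambda t}\|D_t\|$ thus satisfies $N_\lambda\le CN_\lambda\int_0^\infty r^{-1/2}e^{-\lambda r}dr$. For large $\lambda$ this forces $N_\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity} of the conditions on $\alpha$ and $\nu$ is Theorem~\ref{thm:atoms} at $t=0$. Assume now that they hold, so that $\nu=\pi(x_0)$.

\smallskip
\emph{Existence.} The field $B$ is Lipschitz (Lemma~\ref{lem:Lip}), so~\eqref{eq:SDE} has a unique strong solution $X$. Put $\mu_t:=\pi(X(t))$. By It\^o's formula for $u_\varphi(X)$ and~\eqref{eq:linear}, $M_\varphi$ is a martingale with the required quadratic variation. It is adapted to the smaller filtration generated by $\mu$, so it is a martingale there too.

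\smallskip
\emph{Uniqueness.} Let $\mu$ and $\tilde\mu$ be solutions starting from $\nu$. We show by induction on $p$ that their laws agree at any times $0=t_0<\dots<t_p$. This is clear for $p=0$. Assume it for $t_0,\dots,t_p$, take a bounded Borel function $g$ on $\MF^{p+1}$, and define signed measures on $\R^{nd}$ by
$$
\rho_t:=\E\big[g(\mu_{t_0},\dots,\mu_{t_p})\,\Lambda(\mu_{t_p+t})\big],\qquad t\geq0.
$$
They satisfy $\|\rho_t\|\le\sup|g|$ and are weakly continuous in $t$ by Lemma~\ref{lem:closed}. By Lemma~\ref{lem:lift},
$$
\langle e_K,\rho_t\rangle=\langle e_K,\rho_0\rangle+\int_0^t\langle Le_K,\rho_r\rangle\,dr.
$$
The same holds for the measures $\tilde\rho_t$ built from $\tilde\mu$, and $\rho_0=\tilde\rho_0$ by the induction hypothesis. Lemma~\ref{lem:FP} gives $\rho_t=\tilde\rho_t$. For every bounded Borel function $f$ on $\MF$ we have
$$
\langle f\circ\pi,\rho_t\rangle=\E\big[g(\mu_{t_0},\dots,\mu_{t_p})f(\mu_{t_p+t})\big],
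$$
and likewise for $\tilde\mu$. This completes the induction.

\smallskip
\emph{Representation.} By uniqueness, any solution $\mu$ starting from $\nu$ has the law of $\pi(X)$. The path spaces are Polish, so there is a regular conditional law $Q$ of $(X,w)$ given $\pi(X)$. Enlarge the probability space of $\mu$ by sampling $(\hat X,\hat w)$ from $Q(\mu,\cdot)$. Then $(\mu,\hat X,\hat w)$ has the law of $(\pi(X),X,w)$. Hence $\hat w$ is a standard Wiener process and, almost surely, $\mu_t=\pi(\hat X(t))$ and $\hat X(t)=x_0+\int_0^tB(\hat X(s))\,ds+\sqrt\alpha\,\hat w(t)$ for all $t\geq0$.
\end{proof}

\begin{remark}
Apart from the construction of $X$, the proof uses only the boundedness of the force. Let $H:\MF\times\R^d\to\R^d$ be any Borel map that is bounded on $\{\mu:\mu(\R^d)=b\}\times\R^d$, not necessarily a gradient. Then $B$ is bounded and Borel, and for such a drift the equation $dX=B(X)\,dt+\sqrt\alpha\,dw$ has a weak solution~\cite[Proposition~5.3.6]{KS}. So the existence criterion, the uniqueness in law of $\mu$ and its representation remain valid, with $X$ a weak solution. An example is $H(\mu,x)=\int v(x-y)\,\mu(dy)$ with a bounded Borel vector field $v$. For $\alpha=0$ we recover the non-existence result of~\cite{DSK} on $\R^d$.
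\end{remark}

\appendix
\section{Lipschitz continuity of the particle drift}

\begin{lemma}\label{lem:Lip}
If $F\in\Cf_b^{2,2}(\MF)$, then $B$ is Lipschitz on $\R^{nd}$.
\end{lemma}

\begin{proof}
Let $\eta\in\MF$ have mass $(n-1)/\alpha$ and let $y,y',z\in\R^d$. The continuous function $(r,r')\mapsto F'(\eta+r\delta_y+r'\delta_{y'};z)$ on $[0,\infty)^2$ has continuous right partial derivatives, given by $F''$, so it is of class $\Cf^1$. With $\eta_r:=\eta+(\frac1\alpha-r)\delta_y+r\delta_{y'}$ we get
$$
F'(\eta_{1/\alpha};z)-F'(\eta_0;z)=\int_0^{1/\alpha}\big(F''(\eta_r;z,y')-F''(\eta_r;z,y)\big)\,dr.
$$
Take the gradient in $z$. The mixed second derivatives of $F''$ are bounded, so moving one particle from $y$ to $y'$ changes $H(\cdot,z)$ by at most $C|y-y'|$. The second derivatives of $F'$ are bounded, so $H(\pi(x),z)$ is Lipschitz in $z$, uniformly in $x$. Moving the particles one at a time proves the claim.
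\end{proof}

\begin{thebibliography}{99}

\bibitem{Dean} D.~S. Dean, \emph{Langevin equation for the density of a system of interacting Langevin processes}, J. Phys. A \textbf{29} (1996), L613--L617.

\bibitem{DSK} L.~Dello Schiavo and V.~Konarovskyi, \emph{Ill-posedness of the pure-noise Dean-Kawasaki equation}, arXiv:2501.09677.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{KS} I.~Karatzas and S.~E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{Katznelson} Y.~Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed., Cambridge University Press, 2004.

\bibitem{Kawasaki} K.~Kawasaki, \emph{Stochastic model of slow dynamics in supercooled liquids and dense colloidal suspensions}, Physica A \textbf{208} (1994), 35--64.

\bibitem{KLR0} V.~Konarovskyi, T.~Lehmann and M.-K. von Renesse, \emph{Dean-Kawasaki dynamics: ill-posedness vs.\ triviality}, Electron. Commun. Probab. \textbf{24} (2019), no.~8, 1--9.

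\bibitem{KLR} V.~Konarovskyi, T.~Lehmann and M.-K. von Renesse, \emph{On Dean-Kawasaki dynamics with smooth drift potential}, J. Stat. Phys. \textbf{178} (2020), 666--681; arXiv:1812.11068.

\bibitem{KM} V.~Konarovskyi and F.~M\"uller, \emph{Dean-Kawasaki equation with initial condition in the space of positive distributions}, J. Evol. Equ. \textbf{24} (2024); arXiv:2311.10006.

\bibitem{KR} V.~Konarovskyi and M.-K. von Renesse, \emph{Reversible coalescing-fragmentating Wasserstein dynamics on the real line}, J. Funct. Anal. \textbf{286} (2024), 110342.

\bibitem{MRZ} F.~M\"uller, M.-K. von Renesse and J.~Zimmer, \emph{Well-posedness for Dean-Kawasaki models of Vlasov-Fokker-Planck type}, arXiv:2411.14334.

\end{thebibliography}

\end{document}
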